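\documentclass[aps,twocolumn,floatfix]{revtex4-2}
\usepackage{amsmath,amssymb,hyperref}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\ad}{\mathrm{ad}}

\begin{document}

\title{Algebraic closing of the occupation discontinuity after a global quench in a strongly disordered interacting chain}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
After a quench from a density wave, the one-particle density matrix of a strongly disordered interacting chain loses the Fermi-liquid-like discontinuity that it has in eigenstates.
Numerical work indicated that the discontinuity closes exponentially in the length $L$.
Here we determine the entire infinite-time occupation spectrum, with proof and without assuming localization, for large disorder $W$, any fixed interaction strength, and lengths up to nearly $W^2$.
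The discontinuity obeys an explicit scaling law in $L/W$ and closes only algebraically, as $W/L$.
The largest eigenstate overlap, which was thought to control it, instead scales as $e^{-L/2W}$.
The occupation function has a closed form with power-law tails.
For tilted density waves, interactions arrest the closing at a positive plateau.
\end{abstract}

\maketitle

{\it Introduction.}---A step in the occupation numbers is the simplest signature of quasiparticles.
Disordered interacting systems that are many-body localized (MBL)~\cite{BAA,GMP} have localized, conserved quasiparticles at all energies~\cite{SPA,HNO}.
Accordingly, the eigenvalues of the one-particle density matrix (OPDM) show such a step even in highly excited eigenstates~\cite{Bera15,Bera17}.

Experiments, however, start from states such as a density wave~\cite{Schreiber}.
Lezama, Bera, Schomerus, Heidrich-Meisner, and Bardarson~\cite{Lezama} computed the resulting steady-state OPDM by exact diagonalization for $L\le18$.
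They found nonthermal occupations and a discontinuity that they fitted by $e^{-0.06L}$ at $W=8$.
They attributed this decay to the weight of the dominant eigenstate, and proposed an effective temperature that is raised by tilting the initial state.
Related one-particle entropies have since been studied numerically~\cite{Hopjan}, but we know of no derivation of the steady-state spectrum.

Two other lines of work bear on the problem.
Models of two resonant sites in a frozen background account for features of the imbalance and of site-resolved autocorrelations~\cite{Janarek,Haldar}.
Whether the background stays frozen for infinite time is an assumption in these models.
Rigorous constructions of the MBL phase~\cite{Imbrie,DHH,Borgnia} address that question, but need an unproved hypothesis on level statistics or special disorder distributions.
The unconditional construction of Ref.~\cite{DGHP} applies to samples without resonances, whereas resonances turn out to determine the discontinuity.

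Our main result is that, for $L$ up to nearly $W^2$, two-site resonances give \emph{every} steady-state occupation of the interacting chain, with an error that is small relative to its distance from $1/2$.
This accuracy resolves the discontinuity even when it is small, and shows that it closes as $W/L$.
The exponential law and its explanation by the dominant eigenstate therefore fail in this regime.
We also obtain the occupation function in closed form and find that tilting the initial state keeps the discontinuity open.

{\it Model and methods.}---We use the model of Ref.~\cite{Lezama},
\begin{align}
H=\sum_{i=1}^{L}\Big[&-\tfrac12(c_i^\dagger c_{i+1}+c_{i+1}^\dagger c_i)+\epsilon_i(n_i-\tfrac12)\nonumber\\
&+V(n_i-\tfrac12)(n_{i+1}-\tfrac12)\Big],
\label{ham}
\end{align}
on a ring of even length with $N=L/2$ fermions.
The $\epsilon_i$ are independent and uniform in $[-W,W]$, and $\langle\cdot\rangle$ is the average over them.
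The initial states are
\begin{equation}
\ket{\Psi_\gamma}=\prod_{i=1}^{L/2}(\cos\gamma\,c_{2i}^\dagger+\sin\gamma\,c_{2i+1}^\dagger)\ket{0},
\end{equation}
with tilt $0\le\gamma<\pi/4$. The density wave is $\gamma=0$.
The steady-state OPDM is
\begin{equation}
\bar\rho_{ij}=\lim_{T\to\infty}\frac1T\int_0^T\!\bra{\Psi_\gamma}e^{iHt}c_i^\dagger c_je^{-iHt}\ket{\Psi_\gamma}\,dt .
\end{equation}
Its eigenvalues are $\bar n_1\ge\dots\ge\bar n_L$, and the discontinuity is $\Delta\bar n=\bar n_N-\bar n_{N+1}$.
The limit $T\to\infty$ is always taken first.

We diagonalize $H$ by an exact rotation of the resonant bonds, followed by finitely many perturbative steps (Appendix~\ref{appA}) and a multiscale iteration (Appendix~\ref{appB}).
Appendix~\ref{appC} converts this into a bound on the occupations.

{\it Occupations of resonant pairs.}---Fix $0<\kappa<1$ and let $\delta_i=\epsilon_i-\epsilon_{i+1}$.
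We call the bond $(i,i+1)$ resonant if $|\delta_i|\le R=W^{\kappa/4}$.
With $S^z=n_i-n_{i+1}$ and $S^x=c_i^\dagger c_{i+1}+c_{i+1}^\dagger c_i$, a particle confined to this bond has the two-level Hamiltonian (cf.\ Ref.~\cite{Haldar})
\begin{equation}
\tfrac12(yS^z-S^x),\qquad y=\delta_i+V(n_{i-1}-n_{i+2}).
\label{two}
\end{equation}
Time averaging acts on the $(x,z)$ components of its Bloch vector as the orthogonal projection $\Pi_y$ onto the direction $(-1,y)$.

For even $i$ the initial Bloch vector is $(\sin2\gamma,\cos2\gamma)$.
The sites $i-1$ and $i+2$ are independently occupied with probabilities $\sin^2\gamma$ and $\cos^2\gamma$.
For odd $i$ the bond holds one particle only if the sites $i-1,\dots,i+2$ read $0101$ or $1010$, which have probabilities $\sin^4\gamma$ and $\cos^4\gamma$.
The averaged Bloch vectors are thus
\begin{align}
\mathbf b_{\rm e}(\delta)&=\big[\cos^4\!\gamma\,\Pi_{\delta-V}+\tfrac12\sin^2\!2\gamma\,\Pi_\delta\nonumber\\
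&\qquad+\sin^4\!\gamma\,\Pi_{\delta+V}\big](\sin2\gamma,\cos2\gamma),\label{be}\\
\mathbf b_{\rm o}(\delta)&=\big[\sin^4\!\gamma\,\Pi_{\delta-V}-\cos^4\!\gamma\,\Pi_{\delta+V}\big](0,1).\label{bo}
\end{align}
Let $g_i$ be $|\mathbf b_{\rm e}(\delta_i)|$ for even $i$ and $|\mathbf b_{\rm o}(\delta_i)|$ for odd $i$.
Form the ordered list $n_1^0\ge\dots\ge n_L^0$ from the two numbers $(1\pm g_i)/2$ for each resonant bond, and from $\cos^2\gamma$ or $\sin^2\gamma$ for each remaining even or odd site, respectively.

\smallskip
\noindent{\bf Theorem.}
{\it Fix $V\in\mathbb R$, $\gamma$, and $\kappa$, and let $W$ and $L$ exceed a constant depending only on these.
With probability at least $1-LW^{-2+\kappa}$, the resonant bonds are disjoint and}
\begin{equation}
|\bar n_\alpha-n_\alpha^0|\le W^{-\kappa/5}\,\big|n_\alpha^0-\tfrac12\big|\quad\text{for all }\alpha .
\label{main}
\end{equation}

Exactly $N$ of the $n^0_\alpha$ exceed $1/2$, so on this event
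\begin{equation}
\Delta\bar n=\min\Big\{\cos2\gamma,\ \min_{i\ {\rm resonant}}g_i\Big\}\,\big[1+O(W^{-\kappa/5})\big].
\label{gap}
\end{equation}
From now on $W\to\infty$, with $x=L/W$ bounded away from zero and $L\le W^{2-2\kappa}$.
The probabilistic steps leading from Eqs.~\eqref{main} and \eqref{gap} to the formulas below are in Appendix~\ref{appD}.

{\it Steady-state properties.}---For the density wave,
\begin{equation}
g_i=\frac{d_i}{\sqrt{1+d_i^2}},\qquad d_i=|\delta_i-(-1)^iV| .
\label{g0}
\end{equation}
The discontinuity is set by the single most resonant bond.
It is an extreme-value statistic, like the largest eigenstate polarization studied in Ref.~\cite{Laflorencie}.
Uniformly in $0\le u<1$,
\begin{equation}
\Prob(\Delta\bar n>u)=\exp\Big(-\frac{xu}{\sqrt{1-u^2}}\Big)+o(1).
\label{law}
\end{equation}
In particular, if $x\to\infty$ then $(L/W)\Delta\bar n$ converges in distribution to an exponential variable of mean one.
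For $L\le W^{3/2-\kappa}$ the exceptional samples are also negligible in the average, and $\langle\Delta\bar n\rangle=F(x)[1+o(1)]$ with
\begin{equation}
F(x)=\int_0^\infty\!\!\frac{e^{-xs}\,ds}{(1+s^2)^{3/2}}=\frac{\pi x}{2}\big[\mathbf H_1(x)-Y_1(x)\big]-x .
\label{F}
\end{equation}
Here $\mathbf H_1$ and $Y_1$ are the Struve and Bessel functions.
Since $F(x)=1/x+O(x^{-3})$,
\begin{equation}
\langle\Delta\bar n\rangle\simeq W/L\qquad(W\ll L\le W^{3/2-\kappa}).
\end{equation}

For $x\to\infty$ the whole spectrum is self-averaging.
In probability, and uniformly in $\alpha$,
\begin{equation}
\bar n_\alpha=\frac12-\frac{z}{2\sqrt{1+z^2}}+o(1),\quad z=W\Big(\frac\alpha L-\frac12\Big).
\label{profile}
\end{equation}
The step is smeared over a fraction of order $1/W$ of the orbitals, independently of $V$.
This confirms the continuous, nonthermal spectrum proposed in Ref.~\cite{Lezama}.
The profile approaches $0$ and $1$ as $1/(4z^2)$, so it is not a Fermi function of $z$ at any temperature.

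{\it Tuning the initial state.}---Let $0<\gamma<\pi/4$ and $x\to\infty$. Then, in probability,
\begin{equation}
\Delta\bar n\to\Delta_*=\inf_\delta\,\min\{|\mathbf b_{\rm e}(\delta)|,|\mathbf b_{\rm o}(\delta)|\}.
\label{plateau}
\end{equation}
Without interactions $\mathbf b_{\rm o}(0)=0$, and the discontinuity closes.
For every $V\ne0$, however, $\Delta_*>0$.

To see this, note that projections $\Pi_y$ with different $y$ have different ranges.
The matrix in Eq.~\eqref{be} is therefore positive definite, and $\mathbf b_{\rm e}\ne0$.
Since $\Pi_y(0,1)=y\,(-1,y)/(1+y^2)$, Eq.~\eqref{bo} can vanish only if $\delta-V=\delta+V=0$.
Both lengths are continuous and tend to $\cos2\gamma$ as $|\delta|\to\infty$, which proves the claim.

For small $\gamma$ the same formulas give $|\mathbf b_{\rm e}|\ge{\rm const}\cdot\gamma^2$.
The minimum of $|\mathbf b_{\rm o}|$ lies at $\delta+V=O(\gamma^4)$, where $\mathbf b_{\rm o}=(\delta+V,0)+\gamma^4(2V,4V^2)/(1+4V^2)+O(\gamma^6)$. Hence
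\begin{equation}
\Delta_*=\frac{4V^2}{1+4V^2}\,\gamma^4+O(\gamma^6).
\end{equation}
Physically, the neighbors of a bond are in a superposition, and no value of $\delta_i$ is exactly resonant in all of its branches.
In sufficiently long chains within our range, the nominally hotter state thus has the \emph{larger} discontinuity.

{\it Overlaps and connection to numerics.}---Let $|a_0|^2$ be the largest weight of an eigenstate in $\ket{\Psi_0}$, and $\Delta n^{(0)}\le1$ the discontinuity of that eigenstate.
Reference~\cite{Lezama} proposed $\langle\Delta\bar n\rangle\approx\langle|a_0|^2\Delta n^{(0)}\rangle$.
At fixed $x$ we find
\begin{equation}
\langle|a_0|^2\rangle\to e^{-x/2}.
\label{overlap}
\end{equation}
The proposed relation thus fails by the unbounded factor $F(x)e^{x/2}$ or more.
The reason is that the overlap is a product over all resonances, while the discontinuity is a minimum.

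The formulas also suggest why the difference was not seen, although our constants are too crude to cover $W=8$.
At that value Eq.~\eqref{overlap} gives the rate $1/16=0.0625$, to be compared with the fitted $0.06$~\cite{Lezama}.
The sizes $L=8$ and $16$ correspond to $F\approx0.54$ and $0.37$, and to $e^{-x/2}\approx0.61$ and $0.37$.
The curves happen to cross in the accessible range.
At $L=64$ they would be $0.12$ and $0.02$.

{\it Conclusions.}---We derived the steady-state occupation spectrum of a strongly disordered interacting chain at finite density and infinite time.
Local resonances fill in the step with the profile \eqref{profile}.
They leave a discontinuity of order $W/L$ for the density wave, and an interaction-induced plateau for tilted states.
The limit $L\to\infty$ at fixed $W$ is not covered; there, localization of the model \eqref{ham} has itself not been established.
Three-site resonances become typical at $L\sim W^2$, and we expect, but have not shown, that they end the plateau.

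\onecolumngrid
\appendix

\section{Removal of the hopping to finite order.}
\label{appA}

In this appendix we bring $H$ to diagonal form up to a very small remainder.
We may assume $L\le W^2$.
The letter $C$ denotes constants that depend only on $V,\gamma,\kappa$.

An \emph{arc} is a connected set of sites, possibly the whole ring.
A \emph{term} $X_I$ is a number-conserving polynomial in the fermion operators on the arc $I$, with coefficients that depend only on the $\epsilon_i$ with $i\in I$.
Terms on disjoint arcs commute; otherwise their commutator is a term on the union.
For Fock configurations we write $X(\tau,\sigma)=\bra\tau X\ket\sigma$, and $X^{\rm d},X^{\rm o}$ for the diagonal and off-diagonal parts.
If $\sigma$ and $\tau$ agree outside $I$, then $|X_I(\tau,\sigma)|$ depends only on their restrictions to $I$.
The norm $|X_I|=\max_\sigma\sum_\tau|X_I(\tau,\sigma)|$ is submultiplicative.
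It bounds the operator norm of Hermitian and anti-Hermitian terms, and is equivalent to the operator norm on arcs of bounded length.
We repeatedly use that $[A,E]=-Y$ implies
\begin{equation}
e^A(E+X)e^{-A}=E+X-Y+\sum_{q\ge1}\frac{1}{q!}\,\ad_A^q\Big(X-\frac{Y}{q+1}\Big).
\label{lie}
\end{equation}

Let $p=\lceil2424/\kappa\rceil$, so that $R^{-p/2}\le W^{-303}$.
We will perform $p$ conjugations, each expanded to order $p$.
The lengths of all retained arcs are then bounded by a constant $\ell\ge5$ that depends only on $p$.
We choose $\ell$ to cover also the arcs that arise when an operator on five consecutive sites is transformed in this way, in either direction.
We take $L>100\ell$.

\emph{Good samples.}
A \emph{detuning} is a function $f=\mathbf k\cdot\epsilon+y$ with $0\ne\mathbf k\in\{0,\pm1\}^L$ and
$y\in\mathcal Y=\{mV:m\in\mathbb Z,\ |m|\le10\ell\}\cup\{-\tan2\gamma\}$.
We require:
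\begin{itemize}
\item[(G1)] $|ff'|\ge R^3$ whenever $\mathbf k\ne\pm\mathbf k'$ are supported on a common arc of length $10\ell$;
\item[(G2)] $\big||\delta_i|-R\big|\ge W^{-2}$ for all $i$.
\end{itemize}
Two such vectors have a nonzero integer $2\times2$ minor, so $(f,f')$ has density at most $(2W)^{-2}$ on a square of side $CW$.
Hence
\begin{equation}
\Prob(|ff'|<s)\le CsW^{-2}\log W\qquad(1\le s\le W).
\label{pair}
\end{equation}
Conditions (G1) and (G2) therefore fail with probability at most $CLR^3W^{-2}\log W$.
Under (G1), every detuning near a resonant bond $i$ with $\mathbf k\cdot\epsilon\not\equiv\pm\delta_i$ has modulus at least $R^2$.
In particular, no arc of length $10\ell$ contains two resonant bonds.

\emph{Rotation of the pairs.}
Call the resonant pairs and the remaining single sites \emph{blocks}.
Write $H=H_0+\sum_jT_j$, where the $T_j$ are the hopping terms on nonresonant bonds.
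Let $U_0$ be the product of the rotations that turn each operator \eqref{two} into $\frac12\sqrt{1+y^2}\,S^z$.
Each rotation acts on four sites, conserves all block particle numbers, and is analytic and bounded for $|{\rm Im}\,y|\le1/2$.
Then $D_0=U_0^\dagger H_0U_0$ is diagonal, with terms on at most four sites.

The \emph{window} of a site $j$ consists of the sites within distance $3\ell$.
Let $s_j$ be the largest $1/|\delta_{j'}|$ over the nonresonant bonds in it.
Consider the frequencies $\omega=D_0(\tau)-D_0(\sigma)$ of all $\sigma\ne\tau$ that have equal particle number and differ only in the window.
Put $w_j=\min\{1,\min|\omega|\}$ and $\zeta_j=s_j/w_j$.
Finally, let $\hat g_j=g_i$ if $j$ belongs to the resonant bond $i$, and $\hat g_j=\cos2\gamma$ otherwise.
We claim that
\begin{equation}
w_j\ge s_j\ge\frac1{2W},\qquad \zeta_j\le\frac1R,\qquad \zeta_j\le\frac{C\hat g_j}{R}.
\label{zeta}
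\end{equation}

Set $\mathbf k=\tau-\sigma$.
Suppose first that the window meets $\{i-1,\dots,i+2\}$ for a resonant $i$.
If only this pair is flipped, then $|\omega|=\sqrt{1+y^2}\ge1$.
Otherwise $|\omega|\ge|\mathbf k\cdot\epsilon|-CR\ge R^2-CR\ge1$.
Thus $w_j=1$, and (G1) gives $\zeta_j\le R^{-2}\min\{1,|\delta_i+y|\}$ for every $y\in\mathcal Y$.

In the other case $\omega$ is a detuning.
Let $j'$ attain $s_j$.
If $\mathbf k\cdot\epsilon\equiv\pm\delta_{j'}$ then $|\omega|\ge R-C\ge1$, and otherwise $|\omega|\ge R^3s_j$.
Thus $\zeta_j\le\max\{s_j,R^{-3}\}\le1/R$.

For the last inequality in \eqref{zeta} it remains to see that $g_i\ge\min\{1,|\delta_i+y|\}/C$ for some $y\in\mathcal Y$.
For $\gamma=0$ this is Eq.~\eqref{g0}.
For $V=0$ we have $g_i=\cos2\gamma\,|\delta_i+y|/\sqrt{1+\delta_i^2}$, with $y=-\tan2\gamma$ for even $i$ and $y=0$ for odd $i$.
In all remaining cases $g_i\ge\Delta_*>0$.

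\emph{Perturbative steps.}
For an off-diagonal term $Y_I$, let $\mathcal SY_I$ have the matrix elements $Y_I(\tau,\sigma)/\omega$.
It is a term on $I$ enlarged by three sites at each end, and $[\mathcal SY_I,D_0]=-Y_I$.

The term $\tilde T_j=U_0^\dagger T_jU_0$ acts on at most five sites and moves a particle between two blocks.
Its frequencies are $\pm\delta_j+O(1)$ away from resonant pairs.
Next to a pair they are $\pm\delta_j+O(R)$, and there $|\delta_j|\ge R^2$.
So always $|\omega|\ge|\delta_j|/2$.
Apply \eqref{lie} with $E=D_0$, $X=Y=\sum_j\tilde T_j$, and $A_1=\mathcal SY$.
Let $P_1$ be the part $q\le p$ of the series, and $Z_1=0$.

For $m=1,\dots,p-1$, apply \eqref{lie} with $E=D_0$, $X=Z_m+P_m$, $Y=P_m^{\rm o}$, and $A_{m+1}=\mathcal SY$.
Put $Z_{m+1}=Z_m+P_m^{\rm d}$, and let $P_{m+1}$ be the part $q\le p$ of the series.
Each term is built from boundedly many terms inside its own arc.
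By induction, all terms inside the window of $j$ therefore satisfy
\begin{equation}
|A_{1,I}|,\ |Z_{m,I}|\le Cs_j,\qquad|P_{m,I}|\le Cs_j\zeta_j^{\,m-1},\qquad|A_{m+1,I}|\le C\zeta_j^{\,m}.
\label{local}
\end{equation}
With $U_1=e^{-A_1}\cdots e^{-A_p}$ and $D=D_0+Z_p$ we obtain $U_1^\dagger U_0^\dagger HU_0U_1=D+P$.
Here $P$ consists of $P_p$ and of the tails $q>p$, conjugated by the later steps.

We bound the tails in the standard way (cf.\ Ref.~\cite{ADHH}), using $|X|_\nu=\max_j\sum_{I\ni j}e^{\nu|I|}|X_I|$.
Since $|I|e^{-d|I|}\le1/(ed)$, we have $|[X,Y]|_{\nu-d}\le4|X|_\nu|Y|_\nu/(ed)$.
Using this $q$ times with $d=1/q$ gives $|\ad_A^qX|_{\nu-1}\le q!\,(4|A|_\nu)^q|X|_\nu$.
For $\nu=(\log R)/(2\ell)$ we have $|A_m|_\nu\le CR^{-1/2}$ and $|X|_\nu,|Y|_\nu\le CR^{1/2}$.
Each tail is thus at most $CR^{-p/2}$ in $|\cdot|_{\nu-1}$.
Each later conjugation lowers the index by one and at most doubles the norm.
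Hence
\begin{equation}
\sum_Ie^{(\nu-p)|I|}|P_I|\le CLR^{-p/2}\le CW^{-301}.
\label{rem}
\end{equation}

\emph{Dependence on the disorder.}
Keep the set of resonant bonds fixed and move $\epsilon$ into the complex domain.
Distances are always taken in the maximum norm.
The frequencies of a window have Lipschitz constant $C$.
Its terms are therefore analytic and obey \eqref{local} within distance $w_j/C$, and \eqref{rem} holds within distance $W^{-2}$.
By Cauchy's estimate, on half the former polydisc the terms of $Z_p$ have first derivatives $O(\zeta_j)=O(1/R)$.
In the window of a resonant site $w_j=1$, so their second derivatives are $O(1/R)$ too.

Let $\Omega=D(\tau)-D(\sigma)$ for any $\sigma\ne\tau$ of equal particle number.
Suppose that some block has different particle numbers in $\sigma$ and $\tau$.
Shifting all $\epsilon_i$ of that block together then gives a derivative of $\Omega$ equal to a nonzero integer plus $O(1/R)$.
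Otherwise some pair $i$ is flipped, and
$\partial\Omega/\partial\epsilon_i=\pm y/\sqrt{1+y^2}+h(\epsilon)$, with $y$ as in \eqref{two}.
For each $i$ there are at most $C$ such functions, and $h$ and its gradient are $O(1/R)$.
Our last requirement is:
\begin{itemize}
\item[(G3)] for each resonant $i$, all these functions have modulus at least $2W^{-3}$.
\end{itemize}
Fix $i$, one function, and all fields except $\epsilon_i$.
The values of $\epsilon_i$ that satisfy (G1) but violate (G3) for this function have $|y|\le C/R$.
They lie in an interval of length $C/R$ on which its slope has modulus at least $1/2$, so they have measure at most $8W^{-3}$.
The set $G$ on which (G1)--(G3) hold therefore obeys
\begin{equation}
\Prob(G^c)\le CLW^{-2+3\kappa/4}\log W .
\label{G}
\end{equation}

\section{Exact diagonalization of the remainder.}
\label{appB}

The remainder \eqref{rem} can still be much larger than the many-body level spacing, so it cannot be dropped at infinite time.
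We remove it by a multiscale iteration of the type introduced by Imbrie~\cite{Imbrie}.
Three ideas are taken from Refs.~\cite{Imbrie,DGHP}: gaining from overlapping supports, estimating denominators of different scales jointly, and expanding each denominator in its left and right tails.

\smallskip
\noindent{\bf Lemma.}
{\it Fix $\ell$ and $0<\beta\le1/(4\ell)$.
Let $a>0$ be sufficiently small, and put $\Lambda=\log(1/a)$ and $\mu=\beta\Lambda$.
Let $100\ell<L\le1/a$, and let $\epsilon$ be uniform in a cube $Q\subset\mathbb R^L$ of side $a$.
Let $D$ and $P$ be sums of terms that are Hermitian on $Q$ and analytic within complex distance $a$ of $Q$.
Assume the following, with (i) and (iii) holding on that complex neighborhood:
\begin{itemize}
\item[(i)] $D$ is diagonal, with arcs of length at most $\ell$, and each $\Omega=D(\tau)-D(\sigma)$ has Lipschitz constant $1/a$;
\item[(ii)] for $\sigma\ne\tau$ of equal particle number, $|\partial_{\mathbf u}\Omega|\ge a$ on $Q$, where $\mathbf u$ is the indicator vector of some site or bond;
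\item[(iii)] $\sum_Ie^{\mu|I|}|P_I|\le a^{30}$.
\end{itemize}
Then, with probability at least $1-a$, the spectrum of $D+P$ is simple in each particle-number sector, and $D+P$ is diagonalized by a number-conserving unitary $U_2$ with $\|U_2-1\|\le a$.}
\smallskip

\emph{Parameters and scales.}
Put $\theta=\beta/40$, choose an integer $m$ with $(4/3)^m\ge7/\theta$, and set $M=\lceil216m/\theta\rceil$ and $\lambda=6\log(3M)$.
None of these depends on $a$.
Let $\ell_1=4\ell$ and $\ell_{k+1}=\lfloor3\ell_k/2\rfloor\ge4\ell_k/3$.
Let $K\le4\Lambda$ be the first level with $4\ell_K\ge L$.
Group the levels into consecutive \emph{batches} of $M$.
A batch is \emph{late} if all its levels have $\ell_k\ge\Lambda^2$.
Only $O(\log\Lambda)$ levels belong to other batches.

We construct sets $Q=Q_1\supset Q_2\supset\cdots$ and conjugates $D+Z_k+P_k$ of $D+P$; the symbols $Z_k,P_k$ are reused in this appendix.
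The operator $Z_k$ is diagonal with arcs shorter than $\ell_k$, and the arcs of $P_k$ have length at least $\ell_k$.
Both are analytic within distance $r_k$ of every $\epsilon\in Q_k$, where $r_1=a$ and $r_{k+1}=a^8e^{-6\ell_k}$.
The formulas defining their terms involve no choices that depend on $\epsilon$.

\emph{Weighted norms.}
A \emph{transition} of level $k<K$ is a triple $t=(J,\sigma',\tau')$ with the following properties.
The arc $J$ has $\ell_k\le|J|\le4\ell_k$.
The configurations $\sigma'\ne\tau'$ on $J$ have equal particle number and agree on the $\ell$ outermost sites at each end.
The frequency $\omega_t$ is their energy difference for $D+\sum_{I\subset J}Z_{k,I}$, which depends only on the fields $\epsilon_J$ in $J$.
At the real point $\epsilon$ define
\begin{equation}
v_t=\log_+\frac{a^6e^{-\theta\ell_k}}{\max\{|\omega_t|,a^6e^{-6\ell_k}\}},\qquad
\Phi_k(I;\sigma,\tau)=\sum_{j\in I}\ \max_{t:\,j\in J\subset I}\frac{[3v_t-\lambda d_t]_+}{|J|}.
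\end{equation}
The maximum runs over level-$k$ transitions and is zero if there are none.
The integer $d_t$ counts the sites of $J$ at which $(\sigma',\tau')$ differs from $(\sigma,\tau)$.
Three properties follow directly:
\begin{itemize}
\item[(a)] each summand lies in $[0,18]$ and does not decrease when $I$ is enlarged;
\item[(b)] changing $(\sigma,\tau)$ at one site changes $\Phi_k$ by at most $8\lambda$, since at most $8\ell_k$ summands change, each by at most $\lambda/\ell_k$;
\item[(c)] $\Phi_k(I;\sigma,\tau)\ge3v_t$ if $t$ is a restriction of $(I,\sigma,\tau)$.
\end{itemize}
For a sum $\Phi$ of at most $M$ of the $\Phi_k$, and $\mu/2\le\mu'\le\mu$, let
\[
\|X\|_{\mu',\Phi}=\sum_Ie^{\mu'|I|}\max_\sigma\sum_\tau|X_I(\tau,\sigma)|\,e^{-\Phi(I;\sigma,\tau)} .
\]
In a product $X_IY_J$ of overlapping terms, the intermediate configuration $\sigma''$ equals $\sigma$ on $I\setminus J$ and $\tau$ on $J\setminus I$.
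By (a) and (b),
\[
\Phi(I;\sigma'',\tau)+\Phi(J;\sigma,\sigma'')\le\Phi(I\cup J;\sigma,\tau)+(16\lambda+18)M|I\cap J| .
\]
For small $a$ we have $(16\lambda+18)M\le\mu'/2$, and therefore
\begin{equation}
\|X_IY_J\|_{\mu',\Phi}\le e^{-\mu'|I\cap J|/2}\,\|X_I\|_{\mu',\Phi}\|Y_J\|_{\mu',\Phi}.
\label{product}
\end{equation}

At level $k$ we use $\|\cdot\|_k=\|\cdot\|_{\mu_k,\Phi}$, where $\Phi$ is the sum over the earlier levels of the batch containing $k$.
The induction hypothesis is that, on the polydisc of radius $r_k$ about each $\epsilon\in Q_k$,
\begin{equation}
\|P_k\|_k\le ka^{29},\qquad\|Z_k\|_k\le k^2a^{29},\qquad\mu_k\ge\mu/2 .
\label{ind}
\end{equation}
For $k=1$ take $\mu_1=\mu$ and $Z_1=0$, and enlarge the short arcs of $P$ to length $4\ell$.
This costs at most $e^{4\mu\ell}\le1/a$.
Since $\mu/2-18M\ge20$, the hypothesis \eqref{ind} implies
\begin{equation}
\sum_I|P_{k,I}|\le a^{28}e^{-20\ell_k}.
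\label{plain}
\end{equation}

\emph{Probability of a small denominator.}
The increment $Z_{j+1}-Z_j$ will be a diagonal part of $P_j$.
By \eqref{plain}, it contributes at most $2a^{20}r_j$ to $\omega_t$ on the polydiscs of radius $r_j$.
Let $\epsilon\in Q_k$, and let $z$ lie in $Q_k$ or within $r_k$ of $\epsilon$.
The contribution then differs at $z$ and $\epsilon$ by at most $4a^{20}|z_J-\epsilon_J|$.
This is the Schwarz lemma if $|z_J-\epsilon_J|<r_j$, and is trivial otherwise.
Summing over $j<k$, the part $\varphi$ of $\omega_t$ that comes from $Z_k$ obeys $|\varphi(z)-\varphi(\epsilon)|\le a^2|z_J-\epsilon_J|$.

For probability estimates, extend $\varphi$ from $Q_k$ to $Q$ by McShane's formula $\inf_{\epsilon\in Q_k}[\varphi(\epsilon)+a^2|z_J-\epsilon_J|]$.
Then $\omega_t$ and $v_t$ are defined on all of $Q$ and depend only on the fields in $J$.
Moreover, $\omega_t$ has Lipschitz constant $2/a$ and is monotone along $\mathbf u$, with slope of modulus at least $a/2$.
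Integrating along $\mathbf u$ gives, for every subcube $Q'$ of side $r$,
\begin{equation}
\Prob(|\omega_t|\le s\,|\,Q')\le\frac{8s}{ar}.
\label{wegner}
\end{equation}

Let $Q_{k+1}$ be the subset of $Q_k$ on which $|\omega_t|\ge a^6e^{-6\ell_k}$ for all level-$k$ transitions.
There are at most $L^24^{4\ell_k}$ of them, so this removes probability at most $8a^2$.
If $k$ is the last level of a late batch, we also require
\begin{equation}
\sum_{j\in{\rm batch}}\Phi_j(I;\sigma,\tau)\le\theta M|I|\qquad\text{for all }I,\sigma,\tau .
\label{batch}
\end{equation}
We show below that this removes probability at most $a^2$.
By the Lipschitz bound, within distance $r_{k+1}$ of $\epsilon\in Q_{k+1}$,
\begin{equation}
|\omega_t(z)|\ge\tfrac12|\omega_t(\epsilon)|\ge\tfrac12a^6e^{-\theta\ell_k-v_t}.
\label{denom}
\end{equation}

\emph{The induction step.}
Let $Y$ be the off-diagonal part of the terms of $P_k$ with $|I|<\ell_{k+1}$.
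Enlarge each such arc by $\ell$ sites at both ends, at a cost of at most $1/a$, and call it $I$ again.
Now $\ell_k\le|I|\le2\ell_k$.
For $0\le l,r<\ell_k$, let $I_{lr}$ be $I$ extended by $l$ sites to the left and $r$ to the right.
It has fewer than $4\ell_k<L$ sites.
For a nonzero element $Y_I(\tau,\sigma)$, let $\omega_{lr}$ be the frequency of the transition obtained by restricting $(\sigma,\tau)$ to $I_{lr}$.

A term of $Z_k$ that meets $I$ can protrude on one side only.
Let $Z^-_l$ and $Z^+_r$ be the sums of those that protrude by exactly $l\ge1$ sites to the left and $r\ge1$ to the right.
Let $\xi^-_l$ and $\xi^+_r$ be their energy differences between $\tau$ and $\sigma$.
Then $\omega_{lr}-\omega_{l-1,r}=\xi^-_l$ and $\omega_{lr}-\omega_{l,r-1}=\xi^+_r$.
Define a term on $I_{lr}$ by
\[
A_{I,l,r}(\tau,\sigma)=Y_I(\tau,\sigma)\big[\omega_{lr}^{-1}-\omega_{l-1,r}^{-1}-\omega_{l,r-1}^{-1}+\omega_{l-1,r-1}^{-1}\big],
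\]
omitting entries with a negative index.
The sum over $l,r$ telescopes to the inverse of the full energy difference.
Hence $A=\sum A_{I,l,r}$ satisfies $[A,D+Z_k]=-Y$, and its terms are anti-Hermitian at real points.

For $l,r\ge1$ the bracket equals $\xi^-_l\xi^+_r(\omega_{lr}+\omega_{l-1,r-1})$ divided by the product of the four frequencies.
Set $\xi^\pm_0=1$.
By \eqref{denom} and (c), for all $l,r\ge0$ the bracket is at most
\[
16a^{-18}\,|\xi^-_l\xi^+_r|\,\exp\big[3\theta\ell_k+\Phi_k(I_{lr};\sigma,\tau)\big].
\]
The product $\xi^-_l\xi^+_rY_I(\tau,\sigma)$ is the matrix element of $[Z^-_l,[Z^+_r,Y_I]]$, where a commutator with index zero is omitted.
Let $\|\cdot\|'$ be the norm with rate $\mu'=\mu_k-3\theta$ and weight $\Phi+\Phi_k$, so that $\|\cdot\|'\le\|\cdot\|_k$.
Equation \eqref{product} gives
\begin{equation}
\|A\|'\le16a^{-19}(1+2\|Z_k\|_k)^2\|P_k\|_k\le a^8 .
\end{equation}

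Apply \eqref{lie} with $E=D+Z_k$ and $X=P_k$.
Add the diagonal parts of the terms with $|I|<\ell_{k+1}$ to $Z_k$, which gives $Z_{k+1}$.
The longer terms and the series form $P_{k+1}$.
In the innermost commutator of the series, both arcs have length at least $\ell_k$.
If their union has length $u<\ell_{k+1}$, enlarge it to the right to length $\ell_{k+1}$.
Because $u\ge\ell_k$, the overlap is at least $2\ell_k-u\ge2(\ell_{k+1}-u)$, so the gain in \eqref{product} pays for this enlargement.
The series therefore has norm at most $2(e^{2a^8}-1)\|P_k\|_k\le a^{29}$.
This proves the first two bounds of \eqref{ind} at level $k+1$, in the norm $\|\cdot\|'$.

Inside a batch we put $\mu_{k+1}=\mu'$.
At the end of a batch we discard the weight and compensate by lowering the rate.
By \eqref{batch}, a decrease of $\theta M$ suffices for a late batch.
By (a), $18M$ suffices for any other.
The total decrease over all levels is at most $4\theta K+O(\log\Lambda)\le0.4\mu+O(\log\Lambda)\le\mu/2$.
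This closes the induction.

\emph{Probability of \eqref{batch}.}
Suppose that \eqref{batch} fails for $I,\sigma,\tau$. Then $|I|\ge\Lambda^2$.
At each level $j$, select a transition in $I$ with the largest positive ratio $(3v_t-\lambda d_t)/|J|$, discard those whose arcs meet it, and repeat.
Every site contributing to $\Phi_j$ lies within $4\ell_j$ of a selected arc whose ratio is at least as large as its summand.
Thus $\Phi_j\le9\sum_{\rm selected}(3v_t-\lambda d_t)$.
Now keep only the best residue class of levels modulo $m$.
We obtain a family $\mathcal F$ of transitions, disjoint within each level and with levels at least $m$ apart, such that
\begin{equation}
\sum_{t\in\mathcal F}(3v_t-\lambda d_t)>\frac{\theta M|I|}{9m}\ge24|I|,\qquad\text{hence}\qquad\prod_{t\in\mathcal F}e^{v_t/2-\lambda d_t/6}>e^{4|I|}.
\label{family}
\end{equation}

For any fixed family of this shape we claim that $\langle\prod_te^{v_t/2}\rangle\le2^{M|\mathcal F|}$.
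Let $j$ be its highest level, and divide $Q$ into subcubes of side between $e^{-\theta\ell_j}$ and $2e^{-\theta\ell_j}$.
On each subcube the factors of level $j$ are independent.
By \eqref{wegner} they satisfy $\Prob(v_t>u\,|\,Q')\le e^{-u}$, so each has mean at most $2$.
At a lower level $j'$ we have $\theta\ell_j\ge7\ell_{j'}$.
There $\omega_t$ varies over a subcube by at most $4a^{-1}e^{-7\ell_{j'}}\le a^6e^{-6\ell_{j'}}$, so $e^{v_t/2}$ varies by at most a factor $2$.
Removing the highest level thus costs at most $2^{|\mathcal F|}$, and the claim follows by iteration.

We apply Markov's inequality to \eqref{family} and sum over all choices.
Since $|\mathcal F|\le M|I|/\Lambda^2$, the levels and arcs can be chosen in at most $(1+ML^2)^{M|I|/\Lambda^2}$ ways.
Together with $2^{M|\mathcal F|}$ this is at most $e^{|I|/2}$, because $\log L\le\Lambda$.
Summing $e^{-\lambda d_t/6}$ over the configurations on an arc $J$ gives at most $(1+1/M)^{|J|}$, and the product over $\mathcal F$ is at most $e^{|I|}$.
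There are $4^{|I|}$ pairs $(\sigma,\tau)$.
The failure probability for $I$ is therefore at most $(4e^{-5/2})^{|I|}\le e^{-|I|}$.
The sum over $I$ is at most $L^2e^{-\Lambda^2}\le a^2$.

\emph{The last step.}
By \eqref{plain}, $P_K$ has operator norm at most $a^{28}e^{-5L}$.
The proof of \eqref{wegner} also applies to the energy differences of $D+Z_K$ on the whole ring.
Outside probability $8a^4$, all such differences within a sector have modulus at least $\Gamma=a^6e^{-2L}$.
The eigenvalues then remain simple when $P_K$ is added.
With a suitable phase, each eigenvector is within $4\|P_K\|/\Gamma$ of a basis vector.
The diagonalizing unitary is thus within $2^{L/2}\cdot4a^{22}e^{-3L}$ of the identity.
Each earlier factor $e^{-A}$ is within $a^8$ of it.
The total probability removed is at most $9Ka^2+8a^4\le a$, which proves the lemma.

\section{Relative error of the occupations.}
\label{appC}

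Here we complete the proof of the theorem.
Tile $[-W,W]^L$ by cubes of side $a=2W/\lceil2W^{11}\rceil\simeq W^{-10}$, and consider a cube that meets $G$.
By (G2), all its points in $G$ have the same resonant bonds.
We use this set of bonds on the whole cube.
The derivative bounds of Appendix~\ref{appA} and (G3) give hypotheses (i) and (ii) of the lemma.
Equation \eqref{rem} gives (iii) with $\beta=\kappa/(100\ell)$.
By \eqref{G}, with probability at least $1-LW^{-2+\kappa}$ we have $\epsilon\in G$, and $U=U_0U_1U_2$ diagonalizes $H$ with simple spectrum at half filling.
Then
\begin{equation}
\bar\rho_{ij}=\bra{\Psi_\gamma}U\,(U^\dagger c_i^\dagger c_jU)^{\rm d}\,U^\dagger\ket{\Psi_\gamma}.
\label{diag}
\end{equation}

Let $\rho^0$ be the same expression with $U_0$ in place of $U$, and put $\tilde c_i=U_0^\dagger c_iU_0$.
Because $U_0$ conserves block particle numbers, $(\tilde c_i^\dagger\tilde c_j)^{\rm d}$ vanishes unless $i$ and $j$ are in the same block.
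On a single site, $\rho^0$ is the initial density.
On a pair, taking the diagonal part in the rotated basis is the projection $\Pi_y$.
That block of $\rho^0$ has trace one and the Bloch vector \eqref{be} or \eqref{bo}.
Hence $\rho^0$ has the eigenvalues $n^0_\alpha$, and $B=\rho^0-\frac12$ satisfies $|B|={\rm diag}(\hat g_i/2)$.

Expand each conjugation in $U_1$ to order $p$.
Since the $A_m$ are anti-Hermitian, each Taylor remainder is bounded by the next commutator, which is $O(R^{-p-1})$.
Together with $\|U_2-1\|\le a$, this gives
\[
U^\dagger c_iU=\tilde c_i+X_i+O(W^{-10}).
\]
The operator $X_i$ acts within distance $\ell$ of $i$ and lowers the particle number there by one.
By \eqref{local}, $\|X_i\|\le C\zeta_j$ for every $j$ within $2\ell$ of $i$.

If $i$ and $j$ are more than $2\ell$ apart, $(\tilde c_i+X_i)^\dagger(\tilde c_j+X_j)$ moves a particle between disjoint arcs.
It has no diagonal part, so $\bar\rho_{ij}=O(W^{-10})$ and $\rho^0_{ij}=0$.
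For the boundedly many other $j$, the diagonal part in \eqref{diag} is $(\tilde c_i^\dagger\tilde c_j)^{\rm d}+O(\zeta_i)$.
The leading operator acts on at most four sites around $i$, so conjugating it back by $U_1U_2$ changes it by $O(\zeta_i)$.
Using \eqref{zeta}, including $\zeta_i\ge1/(2W)$, we get
\begin{equation}
\sum_j|\bar\rho_{ij}-\rho^0_{ij}|\le C\zeta_i\le\frac{C\hat g_i}{R}.
\end{equation}

We finish with a standard argument of relative perturbation theory~\cite{VS}.
The matrix $|B|^{-1}(\bar\rho-\rho^0)$ has absolute row sums, and hence spectral radius, at most $\eta=C/R$.
It is similar to the Hermitian matrix $|B|^{-1/2}(\bar\rho-\rho^0)|B|^{-1/2}$. Therefore
\[
B-\eta|B|\le\bar\rho-\tfrac12\le B+\eta|B| .
\]
The maps $s\mapsto s\pm\eta|s|$ are increasing, and $\eta\le W^{-\kappa/5}$.
The min-max principle now gives Eq.~\eqref{main}.

\section{Statistics of the resonances and the largest overlap.}
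\label{appD}

We use the following case of the Chen--Stein bound~\cite{AGG}.
Let $\chi_i$ be indicator variables on the bonds, each independent of the family of those on non-adjacent bonds, and let $\lambda=\sum_i\langle\chi_i\rangle$.
Then
\begin{equation}
\big|\Prob(\text{all }\chi_i=0)-e^{-\lambda}\big|\le\min\{1,\lambda^{-1}\}\Big[\sum_{|i-j|\le1}\langle\chi_i\rangle\langle\chi_j\rangle+\sum_{|i-j|=1}\langle\chi_i\chi_j\rangle\Big].
\label{cs}
\end{equation}

\emph{The discontinuity at $\gamma=0$.}
Let $d_*=\min_id_i$ over all bonds.
The minimum in \eqref{gap} equals $d_*/\sqrt{1+d_*^2}$ if $d_*\le R-|V|$.
Otherwise both quantities are $1-O(R^{-2})$.

The density of $\delta_i$ is $(1-|\delta|/2W)_+/(2W)$.
For $d\le W/2$, the event $d_i\le d$ thus has probability $(d/W)[1-O((1+d)/W)]$, which is at least $d/(2W)$.
Two adjacent events have joint probability at most $(d/W)^2$.
The right side of \eqref{cs} is then at most $10d/W$.
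Also $|e^{-\lambda}-e^{-xd}|\le(xd-\lambda)e^{-xd/2}\le C(1+d)/W$.
Hence
\begin{equation}
\big|\Prob(d_*>d)-e^{-xd}\big|\le C(1+d)/W ,
\label{dstar}
\end{equation}
which is trivially true for $d>W/2$ as well.

The function in \eqref{law} is uniformly continuous in $\log u$, uniformly for $x$ bounded below.
Equations \eqref{gap} and \eqref{dstar}, with monotonicity for large $d$, therefore give \eqref{law}.
Integrating \eqref{dstar} against $(1+d^2)^{-3/2}$ gives
\[
\langle\Delta\bar n\rangle=F(x)\big[1+O(W^{-\kappa/5})\big]+O(W^{-1})+O(LW^{-2+\kappa}).
\]
Since $F(x)\ge1/[C(1+x)]$, the errors are $o(F)$ for $L\le W^{3/2-\kappa}$.

\emph{The profile and the plateau.}
For fixed $d>0$, the number of bonds with $d_i\le d$ has mean $xd[1+o(1)]$ and variance $O(xd)$.
If $x\to\infty$ and $j/x\to|z|$, the $j$th smallest $d_i$ thus tends to $|z|$ in probability.
With \eqref{main} and \eqref{g0} this gives \eqref{profile} at each $z$.
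The convergence is uniform because the occupations are ordered and the profile decreases continuously from $1$ to $0$.

For $\gamma>0$ the minimum in \eqref{gap} is at least $\Delta_*$.
The $L/2$ variables $\delta_i$ of either parity are independent.
As $x\to\infty$ they therefore hit any fixed interval with probability tending to one, which proves \eqref{plateau}.

\emph{The overlap.}
Let $\gamma=0$ and fix $x$.
The state $\ket\psi=U_0^\dagger\ket{\Psi_0}$ is a product over blocks.
Its largest squared Fock amplitude is $\prod_i(1+g_i)/2$, taken over the resonant bonds.
Terms that meet no common block are uncorrelated in $\ket\psi$.
With the imaginary numbers $\phi_m=\bra\psi A_m\ket\psi$, Eq.~\eqref{local} gives
\[
\|(e^{A_m}-e^{\phi_m})\psi\|^2\le\|(A_m-\phi_m)\psi\|^2\le C\sum_j\zeta_j^2 .
\]
On $G$, the inequality $\zeta_j>u$ requires $|\delta_{j'}|<1/u$ or $|ff'|<1/u$ in the window of $j$, with $f,f'$ as in (G1).
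By \eqref{pair}, this has probability at most $C/(uW)$.
Since $\zeta_j\le1/R$, the integral of $\sum_j\zeta_j^2$ over $G$ is at most $CL/(RW)\to0$.
Thus $U^\dagger\ket{\Psi_0}$ equals $\ket\psi$ up to a phase and an error that vanishes in probability, and
$\langle|a_0|^2\rangle=\langle\prod_i(1+g_i)/2\rangle+o(1)$.

The last average is the probability that no bond is marked, if each resonant bond is marked independently with probability $(1-g_i)/2$.
For these marks the right side of \eqref{cs} is $O(LR^2/W^2)\to0$, and
\[
\lambda\to\frac x2\int_{-\infty}^\infty\frac12\Big(1-\frac{|y|}{\sqrt{1+y^2}}\Big)dy=\frac x2 .
\]
This proves Eq.~\eqref{overlap}.

\end{document}
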